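# A short proof of the Rosenschon–Saito theorem on exterior products of cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenschon and Saito proved that the refined cycle class of a nondegenerate, strictly decomposable cycle is nonzero. We deduce this, for ordinary and higher cycles at once, from one elementary lemma on nonsplit extensions. We also prove their theorem on the product of two divisors directly, using only the classical Abel–Jacobi map.

## 1. Introduction

Throughout, $k\subset\mathbb C$ is algebraically closed, $X_1,X_2$ are smooth connected projective $k$-varieties, and $X=X_1\times X_2$. Chow groups, homology and cohomology have rational coefficients. The (co)homology of a variety is that of its complex points.

Rosenschon and Saito proved the following two theorems.

**Theorem A** ([RS, 0.1]). *Let $\zeta_i\in \mathrm{CH}^1(X_{i,\mathbb C})$, $i=1,2$, be nonzero and homologically trivial. If $\zeta_2$ is defined over $k$ and $\zeta_1$ is not, then $\zeta_1\times\zeta_2\ne0$ in $\mathrm{CH}^2(X_{\mathbb C})$.*

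Here "defined over $k$" may be read integrally or rationally, since multiplication by $n\neq0$ on the Picard scheme has finite fibres.

**Theorem B** ([RS, 2.6 and 3.3]). *The refined cycle class of a nondegenerate, strictly decomposable cycle or higher cycle is nonzero in the expected graded piece of the Leray filtration.*

Theorem B is stated in full in §3.

### Earlier proofs

These theorems refine a construction of Nori, explained in [Sch].

The proof in [RS] first reduces dominant base changes to open immersions. It treats three cases for ordinary cycles and five more for higher cycles. The main case uses the long exact Ext sequence of a weight filtration, a compatible decomposition of a triple tensor product, and a computation with simple real Hodge structures [RS, 2.7]. Theorem A is then deduced from Theorem B.

Kerr [K1, §15] gave an elementary proof for zero-cycles on a product of two curves. He shows that the Abel–Jacobi class of the spread cycle survives in the Jacobian of a quotient Hodge structure. In [K2] he extended the result to deeper levels of the filtration, using dual pairs of Hodge structures and a criterion on intersections of substructures. Kerr and Lewis [KL, §6] applied this method to indecomposable higher cycles.

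### What is new

We give two independent proofs.

* **Theorem A (§2).** We compose the Abel–Jacobi map with a $\mathbb Q$-linear functional $\mathbb R/\mathbb Q\to\mathbb Q$. A rational equivalence then becomes an equality in $H^2(X)$ that contradicts Hodge types. No mixed Hodge structures, quotient Jacobians or semisimplicity are needed.
* **Theorem B (§4).** Lemma 1 replaces the Ext sequence, the decomposition and the computation. There are two cases in total, covering ordinary and higher cycles together. No reduction to open immersions is needed, and both factors may be higher cycles.

In §5 we also recover the two other theorems announced in [RS]. No lemma of [RS] is used.

### Borrowed ideas

We use Bloch's method of spreading out [B1]:
$$\mathrm{CH}^p(X_{\mathbb C},m)=\varinjlim_T \mathrm{CH}^p(T\times X,m).\tag{1}$$
Here $T=\operatorname{Spec}R$, and $R$ runs over the smooth finitely generated $k$-subalgebras of $\mathbb C$.

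The localization step in §2 is standard; compare [GGP, Lemma 1]. Intermediate Jacobians are treated as real tori in related work of Green and Voisin; see [V1]. The linear functional is the device familiar from Dehn's invariant. Detecting cycles by differential forms goes back to Mumford and is also used in [RS, K2]. Lemma 1 is an elementary relative of the description, due to Bertrand and Hardouin, of the unipotent radical attached to an extension; see [H].

## 2. Proof of Theorem A

**Step 1: an Abel–Jacobi map with values in cohomology.** For a smooth projective complex variety $Y$, the intermediate Jacobian $J^p(Y)$ is the real torus $H^{2p-1}(Y,\mathbb R)/H^{2p-1}(Y,\mathbb Z)$. Hence
$$J^p(Y)\otimes\mathbb Q=H^{2p-1}(Y)\otimes_{\mathbb Q}\mathbb R/\mathbb Q.$$
A $\mathbb Q$-linear map $\lambda:\mathbb R/\mathbb Q\to\mathbb Q$ therefore gives, for all $Y$ and $p$, a linear map
$$\alpha=(1\otimes\lambda)\circ \mathrm{AJ}:\mathrm{CH}^p_{\rm hom}(Y)\to H^{2p-1}(Y).$$

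Let $z$ be homologically trivial and let $w$ be any cycle. Then $\mathrm{AJ}(z\times w)$ is the image of $\mathrm{AJ}(z)$ under the map induced by $h\mapsto h\otimes[w]$; see [V2, §9.2]. Thus
$$\alpha(z\times w)=\alpha(z)\otimes[w],\qquad \alpha(w\times z)=[w]\otimes\alpha(z).\tag{2}$$
The Abel–Jacobi map is injective on divisor classes. So we can choose $\lambda$ such that
$$b:=\alpha(\zeta_2)\neq0\quad\text{in } H^1(X_2).$$

**Step 2: restriction to a curve.** Let $P=\operatorname{Pic}^0(X_1)$. After multiplying by an integer, $\zeta_1$ is a point of $P(\mathbb C)\setminus P(k)$. For large $T$ it is given by a nonconstant morphism $g:T\to P$. The pullback $Z_1$ of the Poincaré class to $T\times X_1$ represents $\zeta_1$.

Suppose $\zeta_1\times\zeta_2=0$. By (1), we may take $T$ so large that $Z_1\times\zeta_2=0$.

Choose a smooth connected complex curve $U\to T_{\mathbb C}$ on which $g$ is nonconstant. Let $C$ be its smooth completion. Then $g$ extends to $C$, and the Poincaré class pulls back to a divisor class $D$ on $C\times X_1$.

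Contraction with $[D]$ is the map $g_*:H_1(C)\to H_1(P)\cong H^1(X_1)$. This map is nonzero, since otherwise $g$ would lift to the universal cover of $P$ and be constant on $C$. Choose $\gamma\in H_1(C)$ whose image $a\in H^1(X_1)$ is nonzero.

**Step 3: the contradiction.** The class $D\times\zeta_2$ vanishes on $U\times X$. By the localization sequence, it equals $\sum_j c_j\times W_j$ for some points $c_j\in C$ and classes $W_j\in \mathrm{CH}^1(X_{\mathbb C})$. Taking cohomology classes shows that $W=\sum_jW_j$ is homologically trivial. Fix $c\in C$ and write
$$D\times\zeta_2=c\times W+\sum_j(c_j-c)\times W_j .$$
Apply $\alpha$, using (2), and contract with $\gamma$. The term $[c]\otimes\alpha(W)$ contributes nothing, so
$$a\otimes b=\sum_j\langle\gamma,\alpha(c_j-c)\rangle\,[W_j]\quad\text{in }H^2(X).$$
The right side has type $(1,1)$. The left side has $(2,0)$-component $a^{1,0}\otimes b^{1,0}$, which is nonzero because $a$ and $b$ are nonzero real classes. This is a contradiction. ∎

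## 3. The statement of Theorem B

We recall the definition and formal properties of the cycle map; see [Be], [B3], [Sa].

Let MHS be the category of graded-polarizable rational mixed Hodge structures. A smooth variety $Y$ has a complex $K(Y)\in D^b(\mathrm{MHS})$ with cohomology $H^*(Y)$. It is contravariant in $Y$ and satisfies the Künneth formula. For $A\in\mathrm{MHS}$ put
$$H^n_{\mathcal D}(Y,A)=\operatorname{Hom}(\mathbb Q,K(Y)\otimes A[n]).$$
There are cycle maps $cl:\mathrm{CH}^p(Y,m)\to H_{\mathcal D}^{2p-m}(Y,\mathbb Q(p))$, compatible with pullbacks and products.

Since $\operatorname{Ext}^j=0$ in MHS for $j\geq2$, the complex $K(Y)$ is isomorphic to $\bigoplus_jH^j(Y)[-j]$. This gives the following two properties, for $S$ smooth and connected.

**(D1)** There is a natural exact sequence
$$0\to \operatorname{Ext}^1(H_{r-1}(S),A)\to H^r_{\mathcal D}(S,A)\xrightarrow{\ \nu\mapsto[\nu]\ }\operatorname{Hom}(H_r(S),A)\to0 .$$
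Exterior products satisfy $[\nu\times\mu]=\pm[\nu]\otimes[\mu]$. For $e\in \operatorname{Ext}^1(\mathbb Q,B)=H^1_{\mathcal D}(\mathrm{pt},B)$, we have
$$\nu\times e=\pm[\nu]\otimes e\in \operatorname{Ext}^1(H_r(S),A\otimes B).$$
If $[\nu]=0$ and $r=0$, then $\nu=0$. If $[\nu]=0$ and $r=1$, then $\nu$ is pulled back from a point, because $H_0(S)=\mathbb Q$.

**(D2)** For $Y$ smooth and projective, the truncations $\tau_{\le n-r}K(Y)$ define the Leray filtration $F_L^r$ on $H^n_{\mathcal D}(S\times Y,\mathbb Q(p))$. Its graded pieces are
$$\mathrm{Gr}^r_L=H^r_{\mathcal D}(S,H^{n-r}(Y)(p)).$$
The filtration is functorial in $S$, and exterior products send $F^r_L\times F^s_L$ to $F_L^{r+s}$. On graded pieces this is, up to sign, the exterior product followed by the split Künneth inclusion of the coefficients.

The same constructions can be made with mixed Hodge structures carrying a de Rham $k$-structure. The **refined cycle map** on $\mathrm{CH}^p(X_{\mathbb C},m)$ is the limit over $T$ in (1) of the cycle maps in that version. The filtration $F_L$ on the Chow group is the inverse image of the Leray filtration. Forgetting the $k$-structure is faithful and compatible with all the constructions above.

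### Strictly decomposable cycles

Let $R_1,R_2\subset\mathbb C$ be smooth finitely generated $k$-algebras such that $R_1\otimes_kR_2\to\mathbb C$ is injective. Put $S_i=\operatorname{Spec}R_i$. Let
$$Z_i\in \mathrm{CH}^{p_i}(S_i\times X_i,m_i)$$
represent $\zeta_i\in \mathrm{CH}^{p_i}(X_{i,\mathbb C},m_i)$. The product $\zeta=\zeta_1\times\zeta_2$ is called *strictly decomposable*.

Put $r_i=0$ if $\mathrm{Gr}_L^0cl(Z_i)\ne0$, that is, if $\zeta_i$ has nonzero cohomology class. Otherwise put $r_i=1$. Forgetting $k$-structures, define
$$A_i=H^{2p_i-m_i-r_i}(X_i)(p_i),\qquad \nu_i=\mathrm{Gr}_L^{r_i}cl(Z_i)\in H^{r_i}_{\mathcal D}(S_i,A_i).$$
The Hodge structure $A_i$ is pure of weight $-m_i-r_i$.

The cycle $\zeta$ is *nondegenerate* if both $\nu_i$ are nonzero and at least one $[\nu_i]$ is nonzero. This is [RS, Definition 2.4]. In the notation used there, $(\nu_i,[\nu_i])$ is $(\xi_i^0,\xi_i^0)$ when $r_i=0$, and $(\tilde\xi_i^1,\xi_i^1)$ when $r_i=1$.

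**Theorem B.** *Let $\zeta$ be nondegenerate and put $r=r_1+r_2$. Then its refined cycle class lies in $F_L^r$, and $\mathrm{Gr}^r_Lcl(\zeta)\neq0$.*

The case $m_1=m_2=0$ is [RS, 2.6]. The case $m_1=0<m_2$ is [RS, 3.3].

## 4. Proof of Theorem B

We use three standard facts. In the first two, $A$ and $B$ are pure Hodge structures.

**(H1)** If $A$ has weight less than $2j$, then $F^jA$ contains no nonzero rational vector. Indeed, $F^j\cap\overline{F^j}=0$.

**(H2)** If $a\notin F^iA$ and $b\notin F^jB$, then $a\otimes b\notin F^{i+j-1}(A\otimes B)$. This is seen by taking Hodge components.

**(H3)** For $S$ smooth, $F^{r+1}H^r(S)=0$; equivalently, $H_r(S)_{\mathbb C}=F^{-r}H_r(S)$. Moreover, $F^rH^r(S)$ is, functorially in $S$, the space of $r$-forms on $S$ with logarithmic poles at infinity [D, 3.2.13–14].

**Lemma 1.** *Let $0\to B\to E\to\mathbb Q\to0$ be a nonsplit extension in MHS, with $B$ pure of negative weight. Let $A$ be pure. Let $L\subset A\otimes E$ be a subobject, with image $A'$ in $A$. Then there is a nonzero rational vector $b\in B$ such that $A'\otimes b\subset L$.*

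*Proof.* The inverse image of $A'$ in $A\otimes E$ is $L+A\otimes B$, and it contains $A'\otimes E$. So we have a morphism of mixed Hodge structures
$$\Phi:E\to \underline{\operatorname{Hom}}\bigl(A',\,(L+A\otimes B)/L\bigr),\qquad \Phi(y)(a)=a\otimes y \bmod L .$$
The target is pure of the same negative weight as $B$, while $E$ has a nonzero quotient of weight $0$. Hence $\ker\Phi\neq0$. If $\ker\Phi\cap B$ were zero, then $\ker\Phi$ would map isomorphically onto $\mathbb Q$ and split the extension. So there is a nonzero $b\in\ker\Phi\cap B$, as required. ∎

Let $A$ be pure. Say that $\nu\in H^r_{\mathcal D}(S,A)$ **carries a form** if the image of $[\nu]$ contains a vector outside $F^{1-r}A$. Equivalently, the transposed map $F^r(A^\vee)\to F^rH^r(S)$ is nonzero.

This property is preserved by exterior products, by (H2). It is also preserved by dominant pullbacks, by (H3), because a nonzero differential form stays nonzero under a dominant morphism in characteristic $0$.

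**Lemma 2.** *Suppose $\nu\in H^r_{\mathcal D}(T,A)$ carries a form. Let $B$ be pure of negative weight, and let $0\ne e\in \operatorname{Ext}^1(\mathbb Q,B)$. Then $\nu\times e\neq0$.*

*Proof.* Let $E$ represent $e$. By (D1), $\pm\nu\times e$ is the pullback along $[\nu]:H_r(T)\to A$ of the extension
$$0\to A\otimes B\to A\otimes E\to A\to0.$$
If it vanishes, then $[\nu]$ lifts to a morphism $H_r(T)\to A\otimes E$. The image $L$ of this lift lies in $F^{-r}$, by (H3).

Choose $a\notin F^{1-r}A$ in the image of $[\nu]$. Lemma 1 gives a nonzero rational $b\in B$ with $a\otimes b\in L$. But $b\notin F^0B$ by (H1), so $a\otimes b\notin F^{-r}$ by (H2). This is a contradiction. ∎

*Proof of Theorem B.* We have $cl(Z_i)\in F_L^{r_i}$. This also holds with $k$-structures, since $\mathrm{Gr}^0_L$ is a group of morphisms and the forgetful functor is faithful. So $cl(\zeta)\in F^r_L$ by (D2).

To prove nonvanishing we may forget $k$-structures. The rings $R$ containing $R_1\otimes_kR_2$ are cofinal in (1). By (D2), it therefore suffices to show that
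$$f^*(\nu_1\times\nu_2)\neq0$$
for every dominant morphism $f=(f_1,f_2):T\to S_1\times S_2$ with $T$ smooth and connected.

The weight $-m_i-r_i$ of $A_i$ is less than $2(1-r_i)$. So by (H1), $\nu_i$ carries a form whenever $[\nu_i]\ne0$. By symmetry, assume $[\nu_1]\neq0$.

*Case 1: $[\nu_2]\ne0$.* Both factors carry a form. Hence so does $f^*(\nu_1\times\nu_2)$, and in particular it is nonzero.

*Case 2: $[\nu_2]=0$.* By (D1), $r_2=1$ and $\nu_2$ is the pullback of a nonzero $e\in \operatorname{Ext}^1(\mathbb Q,A_2)$. The weight of $A_2$ is negative, and $f_1^*\nu_1$ carries a form. By Lemma 2,
$$f^*(\nu_1\times\nu_2)=f_1^*\nu_1\times e\neq0. \qquad ∎$$

## 5. The applications

This section is not needed for Theorems A and B. We number the factors so that the one not defined over $k$ comes first.

**Corollary C** ([RS, 0.2]). *Suppose $\zeta_1\in \mathrm{CH}^1(X_{1,\mathbb C},m_1)$ is not defined over $k$. Suppose $\zeta_2\in \mathrm{CH}^{p_2}(X_2,m_2)$ has nonzero class in $H_{\mathcal D}^{2p_2-m_2}(X_2,\mathbb Q(p_2))$. Then $\zeta_1\times\zeta_2\ne0$.*

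*Proof.* Take $S_2=\operatorname{Spec}k$. Over a point $F_L^2=0$, so $\nu_2\ne0$. By Theorem B, it remains to check that $[\nu_1]\neq0$. This is clear if $r_1=0$.

Let $r_1=1$. The group $\mathrm{CH}^1(X_{1,\mathbb C},m_1)$ is $\mathbb C^*\otimes\mathbb Q$ for $m_1=1$ and zero for $m_1>1$ [B2]. So two cases remain.

If $m_1=0$, take $Z_1$, $U$ and $C$ as in Step 2 of §2. Then $[\nu_1]$ is contraction with $[Z_1]$. It is nonzero because $H_1(U)\to H_1(C)$ is surjective and $H_1(C)\to H_1(P)$ is nonzero.

If $m_1=1$, a multiple of $\zeta_1$ is a number $t\notin k$. Take $R_1=k[t,t^{-1}]$. Then $[\nu_1]$ is a nonzero multiple of the class of $dt/t$. ∎

Let $\mathrm{CH}^p_{\rm ind}(X_{\mathbb C},1)$ be the cokernel of the product map
$$\mathrm{CH}^{p-1}(X_{\mathbb C})\otimes\mathbb C^*\to \mathrm{CH}^p(X_{\mathbb C},1).$$
Let $B$ be the quotient of $H^{2p_2-2}(X_2)(p_2)$ by its rational classes of type $(-1,-1)$. A cycle $\zeta_2\in \mathrm{CH}^{p_2}(X_2,1)$ has a *reduced Abel–Jacobi class* $e\in \operatorname{Ext}^1(\mathbb Q,B)$, namely the image of $\nu_2$.

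**Theorem D** ([RS, 4.2 and 0.3]). *Suppose $\zeta_2$ is defined over $k$ and $e\ne0$.*

1. *If $m_1=0$, $r_1=1$ and $[\nu_1]\ne0$, then $\zeta_1\times\zeta_2\neq0$ in $\mathrm{CH}^{p}_{\rm ind}(X_{\mathbb C},1)$, where $p=p_1+p_2$. This applies to every $\zeta_1\in P(\mathbb C)\setminus P(k)$, where $P=\operatorname{Pic}^0(X_1)$.*
2. *If $H^0(X_1,\Omega^1)\neq0$, then $\mathrm{CH}^{p_2+1}_{\rm ind}(X_{\mathbb C},1)$ is uncountable.*

*Proof.* (1) Put $A=A_1$, which has weight $-1$. Let $N$ be the largest Hodge substructure of $A\otimes B$ contained in $F^{-2}$, and put $V=(A\otimes B)/N$.

Choose a splitting of $K(X)$. Together with the surjections $H^{2p-3}(X)(p)\to A\otimes B\to V$, it gives maps
$$\pi:H_{\mathcal D}^{2p-3+n}(T\times X,\mathbb Q(p+l))\to H^n_{\mathcal D}(T,V(l)).$$
They commute, up to sign, with multiplication by classes from $T$.

Suppose $\zeta_1\times\zeta_2$ vanishes in $\mathrm{CH}^p_{\rm ind}$. Over some $T$ dominating $S_1$ we then have
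$$Z_1\times\zeta_2=\sum_j t_j\cdot z_j,\qquad t_j\in\mathcal O(T)^*,\quad z_j\in \mathrm{CH}^{p-1}(T\times X).$$

Put $\mu_j=\pi\,cl(z_j)\in H^1_{\mathcal D}(T,V(-1))$. By (H3), every morphism $H_1(T)\to(A\otimes B)(-1)$ has image in $N(-1)$. Hence $[\mu_j]=0$, and $\mu_j$ is the pullback of some $e_j\in \operatorname{Ext}^1(\mathbb Q,V(-1))$.

Let $v_j:H_1(T)\to\mathbb Q(1)$ be the class of $t_j$. Let $u:H_1(T)\to A$ be the class of the pullback of $\nu_1$. It is nonzero because $\nu_1$ carries a form. Applying $\pi\circ cl$ to the relation gives
$$u\otimes e=\sum_j\pm\, v_j\otimes e_j\quad\text{in } \operatorname{Ext}^1(H_1(T),V).$$

The right side vanishes on $M=\bigcap_j\ker v_j$. So $u|_M$ lifts to a morphism $M\to(A\otimes E)/N$, where $E$ represents $e$. Let $L\subset A\otimes E$ be the inverse image of the image of this lift. It is an extension of a quotient of $M$ by $N$, so $L\subset F^{-2}$.

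Since $H_1(T)/M$ is pure of weight $-2$ and $A$ has weight $-1$, there is a nonzero rational $a\in u(M)$. Lemma 1 gives a nonzero rational $b\in B$ with $a\otimes b\in L$.

Now $a\notin F^0A$ by (H1). Also $b\notin F^{-1}B$, since by semisimplicity $B$ has no nonzero rational class of type $(-1,-1)$. By (H2), $a\otimes b\notin F^{-2}$, a contradiction.

For $\zeta_1\in P(\mathbb C)\setminus P(k)$, the condition $[\nu_1]\neq0$ was checked in Corollary C.

(2) The varieties and $\zeta_2$ descend to a countable algebraically closed field, so we may take $k$ countable. By (1), the kernel of the homomorphism $\zeta_1\mapsto\zeta_1\times\zeta_2$ on $P(\mathbb C)$ lies in the countable group $P(k)$. Since $\dim P>0$, its image is uncountable. ∎
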